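\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\<{\langle}
\def\>{\rangle}
\def\half{\tfrac12}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Polytopes cut out by root systems]{Which root systems cut out normal polytopes, and which cut out Koszul polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all lattice polytopes cut out by a root system are normal exactly when no summand has type $E_7$, $E_8$, or $F_4$, and that they then have unimodular triangulations. They are all Koszul exactly when every summand has type $A$ or $B$. In types $C$ and $D$ their ideals are generated by quadrics and cubics, and in type $B$ they need not have flag triangulations. We also settle the corresponding questions for Cayley sums.
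\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced crystallographic root system $\Phi$, write $N$ for its root lattice, and write $M$ for the dual of $N$. Following Payne \cite{Pay}, a \emph{lattice polytope cut out by $\Phi$} is a full-dimensional polytope $P\subset M_\R$ with vertices in $M$, each of whose facets is normal to a root. Let $S_P$ be the semigroup generated by $(P\cap M)\times\{1\}$. We call $P$ \emph{normal} if $S_P$ contains all lattice points of the cone over $P\times\{1\}$, and \emph{Koszul} if $k[S_P]$ is a Koszul algebra for every field $k$. Types $C_n$ and $D_n$ are understood to start at $n=3$ and $n=4$.

The main theorem of \cite{Pay} asserts that $P$ is normal and Koszul when $\Phi$ is of classical type. Normality is correctly proved there. The proof of the Koszul property rests on a statement that turned out to be false, and Chou, Hering, Payne, Tramel, and Whitney record that property as an open problem in types $B$, $C$, and $D$ \cite[Section~7]{CHPTW}. We determine the exact range of both properties among all root systems.

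\begin{theorem}\label{normal}
The following conditions on a root system $\Phi$ are equivalent.
\begin{enumerate}
\item Every lattice polytope cut out by $\Phi$ has a unimodular triangulation.
\item Every lattice polytope cut out by $\Phi$ is normal.
\item No irreducible summand of $\Phi$ has type $E_7$, $E_8$, or $F_4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{koszul}
Every lattice polytope cut out by $\Phi$ is Koszul if and only if each irreducible summand of $\Phi$ has type $A$ or $B$. If $P$ is cut out by $C_n$ or $D_n$, then the toric ideal of $P$ is generated in degree at most three, and this bound is sharp for each of these root systems.
\end{theorem}

\noindent So the Koszul assertion of \cite{Pay} is true in type $B$ and false in types $C$ and $D$.

In type $A$, Bruns, Gubeladze, and Trung proved normality and the Koszul property by means of regular unimodular flag triangulations \cite[Theorem~2.3.10]{BGT}. Haase, Paffenholz, Piechnik, and Santos constructed regular unimodular triangulations in type $B$, showed that the ideals in that type are generated by quadrics, and gave counterexamples in types $F_4$ and $E_8$ \cite[Section~3.1]{HPPS}. To our knowledge, the triangulations in types $C$ and $D$, and all statements in Theorem~\ref{normal} about $E_6$ and $E_7$, are new. The same authors ask whether the triangulations in type $B$ can also be chosen flag, meaning that all minimal nonfaces have two elements. They cannot, so the method of \cite{BGT} could not have proved Theorem~\ref{koszul}.

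\begin{theorem}\label{flag}
For some $n$, there is a lattice polytope cut out by $B_n$ that has no flag triangulation with vertices in $M$.
\end{theorem}

The \emph{Cayley sum} $P_1*\cdots*P_r$ of lattice polytopes $P_i\subset M_\R$ is the convex hull of the polytopes $P_i\times\{e_i\}$ in $M_\R\times\R^r$. According to \cite[Theorem~1.3]{Pay}, it is normal and Koszul when $P_1+\cdots+P_r$ is cut out by a classical root system, and the normality claim is retained in \cite{CHPTW}. Both claims need correction. The positive part of the next theorem answers a question in \cite{Pay}.

\begin{theorem}\label{cayley}
Consider Cayley sums $P_1*\cdots*P_r$ of lattice polytopes such that $P_1+\cdots+P_r$ is cut out by $\Phi$. If every irreducible summand of $\Phi$ has type $A$, then they all have regular unimodular triangulations. Otherwise some of them are not normal. Some of them fail to be Koszul already for $\Phi=A_2$.
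\end{theorem}

\begin{remark}
One natural question remains open. We do not prove that the triangulations in Theorem~\ref{normal} can be chosen \emph{regular} in types $C$, $D$, and $E_6$, and we know no counterexample.
\end{remark}

\section{Preliminaries}

Let $P$ be a lattice polytope cut out by $\Phi$. A root $\gamma$ is \emph{tight} at $x\in P$ if $x$ maximizes $\gamma$ on $P$. The codimension of the smallest face containing $x$ is the rank of the set of roots tight at $x$. The hyperplanes $\<x,\gamma\>=c$, for $\gamma\in\Phi$ and $c\in\Z$, divide $M_\R$ into \emph{alcoves}, and $P$ is a union of alcoves.

\begin{lemma}\label{parabolic}
Let $\Psi\subset\Phi$ be the subsystem generated by some of the simple roots. If $\Psi$ cuts out a lattice polytope that is not normal, or not Koszul, then so does $\Phi$.
\end{lemma}

\begin{proof}
The simple roots are a basis of $N$. In the resulting coordinates, if $Q$ is cut out by $\Psi$ then $Q\times[0,1]^s$ is cut out by $\Phi$ and has $Q$ as a face. Normality and the Koszul property pass to faces \cite[Remark~2.4]{Pay}.
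\end{proof}

Given a total order on the vertices of a polytope, its \emph{pulling triangulation} is the cone from the first vertex over the pulling triangulations of the facets that miss this vertex. It restricts to the pulling triangulation of each face, so one total order triangulates a whole polyhedral complex.

An \emph{order polytope} is a subset of $[0,1]^n$ defined by inequalities of the form $y_i\le y_j$. Its vertices are lattice points, and all its pulling triangulations are unimodular, since its facets have lattice width one \cite[Section~2]{HPPS}. It is Koszul by \cite[Theorem~2.3.10]{BGT}. A list of its vertices can be \emph{sorted} by repeatedly replacing two members with their coordinatewise minimum and maximum. The result is the unique weakly increasing list with the same length and sum.

\begin{lemma}\label{glue}
Suppose a hyperplane $\<u,v\>=c$, with $v\in N$ and $c\in \Z$, cuts a lattice polytope $P$ into two normal Koszul lattice polytopes $P^+$ and $P^-$. Then $P$ is normal and Koszul.
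\end{lemma}

\begin{proof}
Normality is clear. Filter $k[S_P]$ by giving the monomial $(u,m)$ the weight $|\<u,v\>-mc|$, and let $A$ be the associated graded ring. It has the same monomial basis and the same multiplication, except that monomials strictly on opposite sides of the hyperplane multiply to zero. Filtering the bar complex shows that it suffices to prove that $A$ is Koszul.

Let $I^\pm\subset A$ be the span of the monomials strictly on the $\pm$ side, and let $R^\pm=k[S_{P^\pm}]=A/I^\mp$. Then $I^\pm$ is an $R^\pm$-module, namely the kernel of the retraction of $R^\pm$ onto the ring of the face $P^+\cap P^-$. A graded algebra retract of a Koszul algebra has a linear resolution over that algebra \cite[Proposition~1.4]{OHH}. Writing $t_i^R(L)$ for the top degree of $\Tor_i^R(L,k)$, we get $t_i^{R^\pm}(I^\pm)\le i+1$.

For an $R^\pm$-module $L$, the change of rings spectral sequence gives
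\[
t_i^A(L)\le\max_{a+b=i}\big(t_a^{R^\pm}(L)+t_b^A(R^\pm)\big).
\]
Suppose $t_b^A(R^\pm)\le b$ for both signs and all $b\le i$, as is true for $i=0$. Then $t_{i+1}^A(R^\mp)=t_i^A(I^\pm)\le i+1$. So this bound holds for all $b$, and taking $L=k$ gives $t_i^A(k)\le i$.
\end{proof}

\section{Types $B$, $C$, and $D$}\label{classical}

In the standard coordinates, $M=\Z^n$ in type $B$ and $M=\Z^n\cup(\Z+\half)^n$ in types $C$ and $D$. In all three cases $P$ is defined by inequalities
\begin{equation}\label{ineq}
\pm x_i\pm x_j\le c,\qquad c\in\Z,
\end{equation}
where $i=j$ is allowed.

For $p\in\half\Z^n$, let $J(p)$ be the set of $j$ with $p_j\notin\Z$, and let $I(p)$ be its complement. Consider the cubes
\[
Q(p)=p+[-\half,\half]^{J(p)},\qquad Q^*(p)=p+[-\half,\half]^{I(p)}.
\]
These are the faces of the two dual tilings of $\R^n$ with vertex sets $\Z^n$ and $(\Z+\half)^n$. Write $p\le q$ if $Q(p)\subset Q(q)$, or equivalently $Q^*(q)\subset Q^*(p)$. The chains in this order span the simplices of the common barycentric subdivision, which is the decomposition of $\R^n$ by the hyperplanes $\pm x_i\pm x_j=c$.

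Hence each $x\in P$ is, in a unique way, a convex combination with positive weights of a chain in $V=P\cap\half\Z^n$. We call this \emph{the chain of $x$}. It lies weakly below $p$ exactly when $x\in Q(p)$, and weakly above $q$ exactly when $x\in Q^*(q)$.

Say that $P$ is \emph{ordered} in one of these cubes if its intersection with the cube is an order polytope, in suitable coordinates $y_j=\pm x_j+\text{constant}$ on the cube.

\begin{lemma}\label{ordered}
Let $p\in V$, and let $u$ be a vertex of the smallest face of $P$ containing $p$. If $u\in\Z^n$ then $P$ is ordered in $Q(p)$. If $u\in(\Z+\half)^n$ then $P$ is ordered in $Q^*(p)$.
\end{lemma}

\begin{proof}
Translation by $(\half,\ldots,\half)$ exchanges the two statements, so assume $u\in\Z^n$. For $j\in J(p)$, let $s_j=\pm1$ be the sign of $u_j-p_j\neq0$, and put $y_j=\half+s_j(x_j-p_j)$.

An inequality \eqref{ineq} that is strict at $p$ holds on all of $Q(p)$. Indeed, its slack at $p$ is at least $1$ if both indices are in $J(p)$, and at least $\half$ if one is. An inequality that is an equality at $p$ has both indices in $I(p)$, and then holds on $Q(p)$, or has both indices in $J(p)$. In the last case it is also an equality at $u$, so its linear part vanishes on $u-p$ and hence on $s$. It therefore reads $y_i\le y_j$ or $y_j\le y_i$.
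\end{proof}

In type $B$, it follows that $P$ is ordered in $Q(p)$ for every $p\in V$. This special case is \cite[Lemma~3.7]{HPPS}.

\begin{proposition}\label{typeB}
Every lattice polytope cut out by $B_n$ is normal and Koszul.
\end{proposition}

\begin{proof}
Use induction on the number of hyperplanes $x_i=c$, with $c\in\Z$, that meet the interior of $P$. If there are none, then $P$ is an order polytope. Otherwise cut $P$ along one of them. Each piece is a union of order polytopes $P\cap Q(p)$, and so is a lattice polytope cut out by $B_n$. Now apply Lemma~\ref{glue}.
\end{proof}

For the rest of this section, $P$ is cut out by $C_n$ or $D_n$. Call the points of $\Z^n$ \emph{black} and those of $(\Z+\half)^n$ \emph{white}. Let $\cB$ be the set of $p\in V$ such that $p$ is not white and $P$ is ordered in $Q(p)$, and let $\cW=V\setminus\cB$. By Lemma~\ref{ordered}, $P$ is ordered in $Q^*(q)$ for every $q\in\cW$.

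The set $\cB$ is closed downward in $V$. To see this, let $p\in\cB$ and $p'\le p$ in $V$. On the face $Q(p')$, an inequality $y_i\le y_j$ that involves a constant coordinate is redundant, because it holds at the center $p'$.

The following construction resembles that of Bier spheres from an ideal in a poset \cite{BPSZ}.

\begin{proposition}\label{typeC}
Every lattice polytope cut out by $C_n$ or $D_n$ has a unimodular triangulation.
\end{proposition}

\begin{proof}
Fix a total order on $P\cap M$. Let $\cT_0$ be the pulling triangulation of the complex of order polytopes $P\cap Q(p)$, for $p\in\cB$. Let $\cT_1$ be that of the order polytopes $P\cap Q^*(q)$, for $q\in\cW$. Let $\cT$ consist of $\cT_0$, $\cT_1$, and all $\conv(\sigma_0\cup\sigma_1)$ with $\sigma_i\in\cT_i$ such that
\[
\sigma_0\subset Q(p)\ \text{ and }\ \sigma_1\subset Q^*(q)\quad\text{for some } p<q \text{ with } p\in\cB,\ q\in\cW.
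\]

Each member of $\cT$ is a unimodular simplex. Indeed, for $p<q$ as above, choose $l\in J(q)\setminus J(p)$. The sets $J(p)$ and $I(q)$ are disjoint and do not contain $l$, and a vector from a vertex of $\sigma_0$ to a vertex of $\sigma_1$ has $l$-th coordinate $\pm\half$. This vector and the $e_i$ with $i\neq l$ form a basis of $M$.

The collection $\cT$ is closed under taking faces, so it remains to show that the relative interiors of its members partition $P$. Split the chain of $x\in P$ into its lower part, in $\cB$, and its upper part, in $\cW$. This gives
\[
x=\lambda b+(1-\lambda)w,\qquad b\in P\cap Q(p),\quad w\in P\cap Q^*(q),
\]
with $p\in\cB$, $q\in\cW$, and $p<q$. (One term is omitted if $\lambda$ is $0$ or $1$.) Conversely, in any such expression the chains of $b$ and $w$ lie in $\cB$ and $\cW$ and concatenate to the chain of $x$. So $\lambda$, $b$, and $w$ are determined by $x$. They in turn determine the simplices $\sigma_0$ and $\sigma_1$ that contain $b$ and $w$ in their relative interiors.
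\end{proof}

\begin{proposition}\label{cubic}
The toric ideal of $P$ is generated in degree at most three.
\end{proposition}

\begin{proof}
We must connect any two lists of $m$ lattice points of $P$ with the same sum $z$ by moves that change at most three members and preserve the sum. Let $\mu$ be the number of white members of a list. Its parity is determined by $z$. The triangulation $\cT$ provides one such list. It has $\mu_0$ white members, where $\mu_0/m$ is the total weight of $\cW$ in the chain of $z/m$.

We first use a rounding move similar to that of \cite{TT}. Let $\varphi(t)$ be the sign of $t$ if $|t|>1$, and zero otherwise. Both $\varphi(t)$ and $t-\varphi(t)$ are odd and nondecreasing on $\Z$, and also on $\Z+\half$. Given members $x$ and $x'$, let $d=x'-x$ and apply $\varphi$ coordinatewise. Every form $\pm x_i\pm x_j$ takes a value on $\varphi(d)$ between $0$ and its value on $d$. So $x+\varphi(d)$ and $x'-\varphi(d)$ lie in $P$. Replacing $x$ and $x'$ by these points preserves $\mu$, and lowers the sum of squared lengths unless $\varphi(d)=0$. We thus reach a \emph{reduced} list, in which no coordinate varies by more than $1$.

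For a reduced list, let $Q(p)$ and $Q^*(q)$ be the smallest cubes containing the black and the white members, ignoring any color that is absent. Then $p\le q$. The chain of the average $b$ of the black members ends at $p$, and the chain of the average $w$ of the white members begins at $q$. These two chains make up the chain of $z/m$, with the second accounting for the top portion of weight $\mu/m$. Hence $p\in\cW$ if and only if $\mu<\mu_0$, and $q\in\cB$ if and only if $\mu>\mu_0$. If $\mu=\mu_0$, then $b$, $w$, $p$, and $q$ are determined by $z$, and $P$ is ordered in both cubes. So all reduced lists with $\mu=\mu_0$ are connected by sorting.

Suppose $\mu<\mu_0$, so that $p\in\cW$. Take two black members, and let $Q(p')$ be the smallest cube containing them. If $p'\in\cB$, add a third black member outside $Q(p')$, and let $Q(p'')$ be the smallest cube containing all three. If $p''\in\cB$ too, sort the three. The least and greatest of them then span $Q(p'')$, and we start again with this pair.

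The dimension increases each time, so we arrive at two or three black members whose cube has its center in $\cW$. By the previous criterion and parity, the list that $\cT$ provides for their sum has exactly two white members. Substituting it raises $\mu$ by two. If $\mu>\mu_0$, the same argument with the colors exchanged lowers $\mu$ by two. Reducing and repeating, we reach $\mu=\mu_0$.
\end{proof}

\section{Type $E_6$}

\begin{proposition}\label{typeE}
Every lattice polytope cut out by $E_6$ has a unimodular triangulation.
\end{proposition}

We will show that a pulling refinement of the Delaunay subdivision has only one kind of nonunimodular simplex, and that this can be removed by a flip.

Take vectors $u_1,\ldots,u_6$ with sum zero and $\<u_i,u_j\>=\delta_{ij}-\frac16$, and a vector $\epsilon$ orthogonal to them with $|\epsilon|^2=\half$. Write $u_{ijk}=u_i+u_j+u_k$ for distinct $i,j,k$. The roots of $E_6$ are
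\[
\pm2\epsilon,\qquad u_i-u_j,\qquad \pm\epsilon+u_{ijk},
\]
and $M$ consists of the integer combinations $n_0\epsilon+\sum n_iu_i$ with $n_0+\cdots+n_6$ even. It is convenient to translate everything by $-\epsilon$. The lattice points then form the set $L$ of combinations with \emph{odd} sum. The maximum of a root on $P$ is in $\Z$ for the first two kinds of roots, and in $\Z+\half$ for the third. The points of $L$ of squared length at most $\frac32$ are $\pm\epsilon$, $\pm u_i$, and $u_{ijk}$, of squared lengths $\half$, $\frac56$, and $\frac32$.

One alcove is defined by $\<\epsilon,x\>\ge0$, $\<u_i-u_{i+1},x\>\ge0$, and $\<\epsilon+u_{123},x\>\le\half$. Its vertices $v$, with their usual weights $m_v$, are as follows.
\[
\begin{array}{ll}
m_v=1: & \epsilon,\quad u_1,\quad -u_6,\\
m_v=2: & 0,\quad \half(u_1+u_2),\quad -\half(u_5+u_6),\\
m_v=3: & z=\frac13u_{123}.
\end{array}
\]
The vectors $(m_vv,m_v)$ are a basis of the group generated by $L\times\{1\}$, because the fundamental coweights are a basis of $M$. By a \emph{symmetry} we mean an isometry preserving $L$ and the arrangement of root hyperplanes. Symmetries act transitively on alcoves, and those that preserve this alcove realize all permutations of the three arms of the affine Dynkin diagram \cite[Chapter~VI, \S2]{Bou}.

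The points of $L$ nearest to $z$ are the nine points of the triangles
\[
T_1=\{\epsilon,-\epsilon,u_{123}\},\quad T_2=\{u_1,u_2,u_3\},\quad T_3=\{-u_4,-u_5,-u_6\}.
\]
They are at squared distance $\frac23$. Since $|z|^2=\frac16$, any point of $L$ this close to $z$ has squared length at most $\frac32$, so the claim is checked from the list above. The three triangles have center $z$ and lie in orthogonal planes. Therefore any subset that omits a point of each $T_l$ spans a face of the convex hull $D$ of the nine points.

Let $\cD$ be the Delaunay subdivision of $P$. Its cells are the convex hulls of the sets of points of $P\cap L$ nearest to some given point. Every face of $D$ with vertices in $P$ is a cell of $\cD$. Fix a total order on $P\cap L$, and let $\cT$ be the pulling refinement of $\cD$.

\begin{lemma}\label{bad}
After a symmetry, any nonunimodular simplex of $\cT$ contains $\tau=\conv(u_1,-u_2,\ldots,-u_6)$, and the following hold.
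\begin{enumerate}
\item The polytope $P$ lies in the half space $\<\epsilon,x\>\ge0$.
\item The pyramid with apex $\epsilon$ over
\[
C=\conv\big(\{u_1,-u_2,\ldots,-u_6\}\cup\{u_j\mid j\in K\}\big)
\]
is a cell of $\cD$, for some nonempty $K\subset\{3,\ldots,6\}$.
\item The first vertex of $C$ is $-u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonunimodular simplex has a face $\tau$ with a lattice point
\[
(mp,m)=\sum c_x\,(x,1),\qquad 0<c_x<1,
\]
the sum being over the vertices $x$ of $\tau$. We may replace each $c_x$ by $1-c_x$, so assume that $\tau$ has at least $2m$ vertices. Then $m\le3$. Let $G$ be the cell of $\cD$, and $F$ the face of $P$, containing $p$ in its relative interior. Then
\begin{equation}\label{dim}
\dim F\ge\dim G\ge2m-1.
\end{equation}
In particular $m\ge2$, since every lattice point is a vertex of $\cD$.

Let $a$ be the first vertex of $G$. Since $\cT$ triangulates $G$ as a cone from $a$, the number $c_a$ is the largest coefficient of $(a,1)$ in any expression of $(mp,m)$ as a nonnegative combination of the lifted vertices of $G$. As $c_a<1$, we conclude:
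\begin{equation}\label{star}
\text{$a$ occurs in no expression of $mp$ as a sum of $m$ vertices of $G$.}
\end{equation}

Move $p$ into the alcove above, and write $(mp,m)$ as a sum of vectors $(m_vv,m_v)$. The vertices $v$ that occur lie in $P$. Up to symmetry, there are three cases.

\smallskip
\emph{Case 1: only $\epsilon$, $u_1$, and $-u_6$ occur.} Those that occur span a face of $D$, so $\dim G\le2$. This contradicts \eqref{dim}.

\smallskip
\emph{Case 2: $m=3$ and $p=z$.} For $t\in T_l$ and a root $\gamma$, we have $|\<\gamma,t-z\>|\le1$, with equality only if $\gamma$ is a difference of two points of $T_l$. Since slacks at $t$ are integers, $T_l\subset P$ unless such a difference is tight at $z$. By \eqref{dim}, the roots tight at $z$ span at most a line, so some $T_l$ lies in $P$. By orthogonality, the vertices of $G$ are then the points of those triangles $T_l$ that lie in $P$. Each of these triangles has sum $3z$, contradicting \eqref{star}.

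\smallskip
\emph{Case 3: $0\in P$, and $(m,p)$ is $(2,0)$, $(3,\frac13\epsilon)$, or $(3,\frac13u_1)$.} In the last two subcases, $\epsilon$ or $u_1$, respectively, lies in $P$.

The inequalities given by the roots $\pm\epsilon+u_{ijk}$ have slack at least $\half$ at $0$, so they hold at $\pm\epsilon$ and at all $\pm u_i$. If neither of $\pm2\epsilon$ is tight at $0$, then $\pm\epsilon\in P$. In that event $p$ lies in the face $\conv(\pm\epsilon)$ or $\conv(\pm\epsilon,u_1)$ of $D$, with vertices in $P$, contradicting \eqref{dim}. So, after changing the sign of $\epsilon$ if necessary, (1) holds and $\epsilon\in P$.

The points $\epsilon$ and $\pm u_i$ are at squared distance $\frac89$ from $-\frac13\epsilon$, and all other points of $L$ in the half space are farther. Hence the pyramid with apex $\epsilon$ over $C=\conv(P\cap\{\pm u_i\})$ is a cell of $\cD$.

Let $H$ be the graph on $\{1,\ldots,6\}$ that joins $i$ and $j$ when one of $\pm(u_i-u_j)$ is tight at $0$, and let $K$ be its set of isolated vertices. Both $u_j$ and $-u_j$ lie in $P$ exactly when $j\in K$.

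Suppose $p$ is $0$ or $\frac13\epsilon$. If $K$ were empty, $H$ would have at most three components, and $\dim F$ would be at most $2$ or $3$, respectively. This contradicts \eqref{dim}, so $K\neq\emptyset$ and $G$ is a face of the pyramid. The vertices of $G$ lie in $F$, so they are the $\pm u_j$ with $j\in K$, together with $\epsilon$ if $p=\frac13\epsilon$. Each occurs in an expression $2p=u_j+(-u_j)$ or $3p=\epsilon+u_j+(-u_j)$, contradicting \eqref{star}.

Therefore $p=\frac13u_1$. By \eqref{dim}, $F$ is the facet $\<\epsilon,x\>=0$, so every edge of $H$ contains $1$. Since $u_1\in P$, the corresponding tight roots are the $u_i-u_1$, for $i$ in some subset $\Lambda\subset\{2,\ldots,6\}$. The graph $H$ is disconnected, because $0\notin L$ is not a vertex of $P$. So $K\ne\emptyset$, and $3p=u_1+u_j+(-u_j)$ for each $j\in K$. Thus $G$ is a face of $C$, and $G=C$ by \eqref{dim}.

By \eqref{star}, $a$ is neither $u_1$ nor $\pm u_j$ with $j\in K$. The remaining vertices of $C$ are the $-u_i$ with $i\in\Lambda$. We may assume $a=-u_2$, and then (2) and (3) hold.

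Finally, the linear function with values $(1,3,-1,-1,-1,-1)$ on $u_1,\ldots,u_6$ is maximized on $C$ along the facet $\conv(u_1,-u_3,\ldots,-u_6)$. The cone over this facet from $-u_2$ is a simplex of $\cT$ with barycenter $p$, so it is $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{typeE}]
Let $C$ be as in Lemma~\ref{bad}. Its facet $C'$ given by $\<u_1-u_2,x\>=0$ is an iterated pyramid over the cross-polytope $\conv(\pm u_k\mid k\in K)$. The pulling triangulation of this cross-polytope consists of all maximal simplices containing one diagonal, say $[u_j,-u_j]$.

The seven points $Z=\{u_1,u_j,-u_2,\ldots,-u_6\}$ satisfy the single affine relation
\[
u_1+2u_j+(-u_j)=\sum_{i\neq1,j}(-u_i).
\]
So $\conv Z$ has two triangulations, which agree on its boundary. The first consists of the three simplices that omit a point on the left, and the second of the four that omit a point on the right.

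All three simplices of the first triangulation are in $\cT$.
\begin{itemize}
\item Omitting $u_j$ gives $\tau$.
\item Omitting $u_1$ gives the cone from $-u_2$ over $\conv(u_j,-u_3,\ldots,-u_6)$, which is a simplex of $\cT$ in $C'$.
\item Omitting $-u_j$ gives the cone from $-u_2$ over a facet of $C$. This facet maximizes the linear function equal to $1$ on $u_1,u_2,u_j$ and to $-1$ on the other $u_i$.
\end{itemize}
Their cones with apex $\epsilon$ are therefore in $\cT$ as well. Replace these by the cones over the four simplices of the second triangulation. Since $C$ lies in the boundary of $P$, the result is again a triangulation.

The volume of the simplex that omits a point is proportional to the coefficient of that point in the relation. So each new simplex has the same volume as $\conv(\epsilon,u_j,-u_2,\ldots,-u_6)$. This one is unimodular, because the vectors $\epsilon-u_j$, $2u_j$, and $u_i-u_j$ for $i\ge2$ generate $M$.

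The flip removes the only maximal simplex containing $\tau$, and it takes place inside one cell of $\cD$. Performing it in every such cell leaves no nonunimodular simplices, by Lemma~\ref{bad}.
\end{proof}

\section{Proofs of the classification theorems}

\begin{example}\label{notnormal}
The roots of $F_4$ may be taken to be $\pm2e_i$, $\pm e_i\pm e_j$, and $(\pm1,\pm1,\pm1,\pm1)$ in $\R^4$. The roots of $E_7$ may be taken to be the vectors $\pm2e_i$ in $\R^7$, together with the vectors with entries $\pm1$ on the complement of a line in the Fano plane and $0$ elsewhere. Label the coordinates so that $\{5,6,7\}$ is a line.

In both cases $M$ contains $\Z^n$, and $M\cap\R^4=\Z^4+\Z h$, where $h=\half(e_1+e_2+e_3+e_4)$. The lattice polytope
\[
\conv(0,e_1,e_2,e_3,e_4)\times[0,1]^{n-4}
\]
has facets normal to the roots $2e_i$ and $2h$. Its face $\Delta=\conv(0,e_1,\ldots,e_4)$ contains no lattice points other than its vertices. So $h\in2\Delta$ is not a sum of two lattice points of $\Delta$, and the polytope is not normal.
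\end{example}

\begin{proof}[Proof of Theorem~\ref{normal}]
That (1) implies (2) is standard. That (2) implies (3) follows from Example~\ref{notnormal} and Lemma~\ref{parabolic}, since $E_7$ is generated by simple roots of $E_8$.

Assume (3). A polytope cut out by $\Phi$ is a product of polytopes cut out by the summands, and a product of polytopes with unimodular triangulations has one \cite[Section~2]{HPPS}. So we may assume $\Phi$ is irreducible. Types $A$ and $B$ are in \cite{BGT} and \cite[Proposition~3.4]{HPPS}. Types $C$, $D$, and $E_6$ are Propositions~\ref{typeC} and~\ref{typeE}. Type $G_2$ holds because every lattice polygon has a unimodular triangulation.
\end{proof}

\begin{example}\label{C3}
The inequalities $2x_i\ge0$ and $x_i+x_j\le1$, for $i\ne j$, define a lattice polytope cut out by $C_3$. Its lattice points are its vertices $0$, $e_1$, $e_2$, $e_3$, and $w=(\half,\half,\half)$. Its toric ideal is generated by the one cubic coming from $e_1+e_2+e_3=0+w+w$.
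\end{example}

\begin{example}\label{D4}
The entries of the matrix
\[
(v_{ij})=\begin{pmatrix}
e_1-e_2&e_2-e_3&e_3-e_1\\
e_4-e_1&e_1+e_3&-e_3-e_4\\
e_2-e_4&-e_1-e_2&e_1+e_4
\end{pmatrix}
\]
are roots of $D_4$ that generate its root lattice, and each row and column sums to zero. So $x\mapsto(\<x,v_{ij}\>+\delta_{ij})$ identifies $M$ with the set of integer $3\times3$ matrices whose rows and columns sum to one. Hence the Birkhoff polytope of $3\times3$ doubly stochastic matrices is cut out by $D_4$.

Its ideal is generated by one cubic, which equates the even and the odd permutations. This well-known fact is used in \cite{CHPTW} to refute the general statement on which \cite{Pay} relied.
\end{example}

\begin{proof}[Proof of Theorem~\ref{koszul}]
In the coordinates $A_n=\{\pm e_i,\ e_j-e_k\}$, a direct sum of root systems of types $A$ and $B$ is contained in some $B_n$ with the same root lattice. So Proposition~\ref{typeB} applies to it.

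Any other root system has a set of simple roots of type $C_3$, $D_4$, or $G_2$. It therefore cuts out a polytope that is not Koszul, by Lemma~\ref{parabolic}, Examples~\ref{C3} and~\ref{D4}, and the triangle in \cite[Section~5]{Pay}.

The degree bound is Proposition~\ref{cubic}. It is sharp because a minimal generator of the ideal of a face is also a minimal generator of the ideal of the polytope.
\end{proof}

\section{Flag triangulations in type $B$}

If $\Gamma$ is a bipartite graph, then the inequalities $0\le y_a\le1$ for vertices and $y_a+y_b\le1$ for edges define a lattice polytope $\mathrm{St}(\Gamma)$. Its vertices are the indicator vectors of the stable sets. The next lemma assembles many such polytopes as faces of one polytope of type $B$.

\begin{lemma}\label{realize}
Let $\Gamma$ be a finite graph without isolated vertices, in which some pairs of distinct vertices are declared \emph{far}. Suppose every odd cycle contains a far pair. Then there are a lattice polytope $P$, cut out by some $B_n$, and lattice points $y^S\in P$, indexed by the stable sets $S$ with no far pair, with the following property. For each set of vertices $U$ with no far pair, the $y^S$ with $S\subset U$ are the only lattice points of a face of $P$, and they identify this face with $\mathrm{St}(\Gamma[U])$.
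\end{lemma}

\begin{proof}
Form $\Gamma'$ by replacing each edge with a path of length $4k+1$, for large $k$. Each such path consists of a middle edge and two \emph{legs} of length $2k$. Let $T_a$ be the union of the legs at the vertex $a$, and call a vertex of $T_a$ even or odd according to its distance from $a$. For each far pair $\{a,b\}$, each leg at $a$, and each leg at $b$, match an even interior vertex of the first leg with one of the second. Use no vertex twice.

Define $P$, with one coordinate for each vertex of $\Gamma'$, by
\[
\begin{array}{ll}
y_s+y_{s'}=0 &\text{if $s$ and $s'$ are matched},\\
0\le y_s\le1 &\text{if $s$ is unmatched},\\
y_s+y_{s'}\le1 &\text{if $ss'$ is an edge}.
\end{array}
\]
After one coordinate of each matched pair is eliminated, $P$ is a full-dimensional polytope with facets normal to roots of $B_n$.

Let $W$ contain one vertex from each matched pair. On the part of $P$ where the coordinates in $W$ are nonpositive, the edge inequalities at $W$ are redundant. An odd cycle of $\Gamma'$ comes from an odd cycle of $\Gamma$, so it contains a matched pair and meets $W$. Hence $\Gamma'-W$ is bipartite, and this part of $P$ is $\mathrm{St}(\Gamma'-W)$. These parts cover $P$, so $P$ is a lattice polytope.

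Given $U$, consider the face on which $y_s+y_{s'}=1$ for all edges of $T_a$ with $a\in U$, and $y_s=1$ for all odd vertices of $T_a$ with $a\notin U$. On this face $y_a=0$ for $a\notin U$, and every coordinate is determined by the $y_a$. For $s\in T_a$, we have $y_s=1-y_a$ if $s$ is odd, $y_s=y_a$ if $s$ is even and unmatched, and $y_s=y_a-y_b$ if $s$ is matched with a vertex of $T_b$. The last formula uses that $a$ and $b$ are not both in $U$.

The remaining inequalities are exactly those of $\mathrm{St}(\Gamma[U])$. The formulas do not depend on $U$, so they define the points $y^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
Start with vertices $x_i$ and $t_i$, for $i\in\Z/40$, and edges
\[
x_ix_{i+2},\qquad x_ix_{i+3},\qquad t_it_{i+1},\qquad t_ix_{i\pm2}.
\]
Form $\Gamma$ by identifying $x_{19},x_{20},x_{21},t_{20}$ with $x_1,x_0,x_{-1},t_0$, respectively. Call
\[
U_i=\{x_{i-1},x_i,t_i\}\cup\{x_{i+1},x_{i+2},t_{i+1}\}
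\]
a \emph{window}. The identification creates no new edges within a window, and each window is bipartite with the two parts shown. Declare two vertices far if no window contains both.

We claim that a set with no far pair lies in a window. Before the identification, the windows containing a given vertex form an arc of at most four elements in $\Z/40$, and pairwise intersecting arcs of this length have a common point. After it, suppose the set contains one of the four identified vertices. Its other members then have indices within $4$ of $0$ or of $20$. As no two are far, the same alternative holds for all of them. So the set lifts to one with no far pair before the identification, which proves the claim. In particular every odd cycle contains a far pair. Let $P$ be given by Lemma~\ref{realize}.

Put $c_i=\{x_i,x_{i+1}\}$. Let $\Pi_i$ be the square face of $P$ whose vertices correspond to $c_{i-1}$, $c_i$, $c_{i-1}\cup\{t_i\}$, and $c_i\cup\{t_i\}$. In the face $\mathrm{St}(\Gamma[U_i])$, make the inequalities of the edges $x_{i-1}x_{i+1}$ and $x_ix_{i+2}$ equalities. The result is a four-dimensional face $\mathrm{St}(K_{2,2})$, with coordinates indexed by $x_{i-1},t_i$ on one side and $x_{i+2},t_{i+1}$ on the other. It is the convex hull of $\Pi_i$ and $\Pi_{i+1}$, which meet at $c_i$. Each vertex of $\Pi_i$ other than $c_i$ spans an edge with each vertex of $\Pi_{i+1}$ other than $c_i$.

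Suppose $P$ has a flag lattice triangulation. It uses one diagonal of each $\Pi_i$, and this diagonal contains exactly one of $c_{i-1}$ and $c_i$. The diagonals in $\Pi_i$ and $\Pi_{i+1}$ cannot both miss $c_i$. If they did, the other six vertices would be pairwise adjacent, and would span a five-dimensional simplex in a four-dimensional face.

So if the diagonal of $\Pi_i$ contains $c_{i-1}$, then that of $\Pi_{i+1}$ contains $c_i$. Going around $\Z/40$, the diagonal of $\Pi_i$ contains $c_{i-1}$ either for all $i$ or for none. This is impossible, because $\Pi_{20}=\Pi_0$ and $c_{19}=c_0$.
\end{proof}

\section{Cayley sums}

The use of generic linear heights below follows the approach of Backman and Liu to matroid polytopes \cite{BL}.

\begin{proof}[Proof of Theorem~\ref{cayley}]
Suppose every summand has type $A$. Enlarging $\Phi$ without changing $N$, we may assume $\Phi=A_n$. Then any set of roots that spans $N_\R$ generates $N$.

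Call an intersection of linear root hyperplanes a \emph{flat}. The normal fan of $P_1+\cdots+P_r$ refines that of any partial sum of the $P_i$, so each face of a partial sum is parallel to a flat. In particular, $h(x)=\sum_{\gamma\in\Phi}\<x,\gamma\>^2$ induces the unimodular triangulation by faces of alcoves on each face of each $P_i$. Choose a linear function $\ell$ that does not vanish identically on any nonzero flat. Give the lattice point $(x,e_i)$ the height $\delta^i\ell(x)+\delta^{r+1}h(x)$, for small $\delta>0$.

The resulting subdivision refines the one induced by the heights $\ell$ on $P_1$ and $0$ on the other $P_i$. A maximal cell of the latter is $F_1*G_2*\cdots*G_r$, where $F_1$ minimizes $\ell+w$ on $P_1$ and $G_i$ minimizes $w$ on $P_i$, for some linear function $w$. Let $U$ and $U'$ be the flats parallel to $F_1$ and to $G_2+\cdots+G_r$. Since $\ell$ vanishes on $U\cap U'$, this intersection is zero.

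The roots in $U^\perp$ and in $U'^\perp$ therefore generate $N$, and so $(M\cap U)\oplus(M\cap U')$ is saturated in $M$. It follows that the cell is the join of $F_1$ and $G_2*\cdots*G_r$, and that joins of unimodular simplices in these two factors are unimodular. The remaining terms of the height function subdivide each factor separately. They triangulate $F_1$ unimodularly, and they do the same for $G_2*\cdots*G_r$ by induction on $r$, since faces of partial sums of the $G_i$ are again parallel to flats.

Next suppose some summand is not of type $A$. Its highest root has a coefficient greater than one. Substituting the highest root for the corresponding simple root gives roots $\beta_1,\ldots,\beta_n$ that are a basis of $N_\R$ but not of $N$. Let $m_i\in M$ be a primitive vector orthogonal to all $\beta_j$ with $j\ne i$. The $m_i$ are not a basis of $M$, since otherwise the dual basis would consist of the primitive vectors $\pm\beta_i$.

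The sum of the segments $[0,m_i]$ is a parallelepiped cut out by $\Phi$. Their Cayley sum is a nonunimodular simplex with no lattice points other than its vertices, so it is not normal.

Finally, the three edges of an alcove of $A_2$ have as their sum a hexagon cut out by $A_2$. Their Cayley sum is four-dimensional with six lattice points. Its ideal is generated by one cubic, coming from the two cyclic orientations of the triangle, so it is not Koszul.
\end{proof}

\begin{thebibliography}{CHPTW18}

\bibitem[BL25]{BL}
S.~Backman and G.~Liu, \emph{A regular unimodular triangulation of the matroid base polytope}, arXiv:2309.10229.

\bibitem[BPSZ05]{BPSZ}
A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, and G.~Ziegler, \emph{Bier spheres and posets}, Discrete Comput. Geom. \textbf{34} (2005), 71--86.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

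\bibitem[BGT97]{BGT}
W.~Bruns, J.~Gubeladze, and N.~Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997), 123--160.

\bibitem[CHPTW18]{CHPTW}
J.~Chou, M.~Hering, S.~Payne, R.~Tramel, and B.~Whitney, \emph{Diagonal splittings of toric varieties and unimodularity}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1911--1920.

\bibitem[HPPS21]{HPPS}
C.~Haase, A.~Paffenholz, L.~Piechnik, and F.~Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem[OHH00]{OHH}
H.~Ohsugi, J.~Herzog, and T.~Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. \textbf{37} (2000), 745--757.

\bibitem[Pay09]{Pay}
S.~Payne, \emph{Lattice polytopes cut out by root systems and the Koszul property}, Adv. Math. \textbf{220} (2009), 926--935.

\bibitem[TT21]{TT}
A.~Tamura and K.~Tsurumi, \emph{Directed discrete midpoint convexity}, Japan J. Indust. Appl. Math. \textbf{38} (2021), 1--37.

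\end{thebibliography}

\end{document}
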